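\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title[Unidirectional flocks: vacuum formation]{Vacuum formation and the sharp threshold for global regularity of unidirectional flocks for the fractional Euler alignment system}
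\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unidirectional flows of the Euler alignment system on the torus with kernel $|x|^{-(n+\al)}$, in every dimension and for every $\al\in(0,2)$. Smooth flows without vacuum are known to be globally regular. We show that this fails for classical solutions of limited smoothness, and we find the exact borderline. If the velocity is $C^\ga$ with $\ga\ge 1/(1+\al)$ and the density has the matching regularity, then the solution is global, classical for $t>0$, and strongly flocks. For every smaller subcritical $\ga$ there are classical solutions that create vacuum in finite time. They can start from a constant density, or from an analytic velocity and a positive H\"older density. In the critical case $\al=1$ the threshold is $C^{1/2}$. We also prove global existence and uniqueness of weak solutions under a condition on the entropy with the same optimal exponent.
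\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The Euler alignment system (EAS) is the macroscopic counterpart of the Cucker--Smale model \cite{CS}. With a strongly singular kernel, on $\T^n=\R^n/\Z^n$, it reads
\begin{equation}\label{EAS}
\p_t\rho+\nabla\cdot(\rho\bu)=0,\qquad
\p_t\bu+\bu\cdot\nabla\bu=\cC(\bu,\rho):=\mathrm{p.v.}\!\int_{\R^n}\phi(x-y)\big(\bu(y)-\bu(x)\big)\rho(y)\dd y,
\end{equation}
where $\phi(z)=|z|^{-(n+\al)}$ and $0<\al<2$. Put $\La f(x)=\mathrm{p.v.}\int\phi(x-y)(f(x)-f(y))\dd y$. Unidirectional flows $\bu=(u,0,\dots,0)$, where $u$ may depend on all variables, solve
\begin{equation}\label{uni}
\p_t\rho+\p_1(\rho u)=0,\qquad \p_tu+u\,\p_1u=\cC(u,\rho)=-\La(\rho u)+u\La\rho .
\end{equation}
For $n=1$ this is the whole system. Its basic feature is the conservation law for the entropy
\[
e:=\p_1u-\La\rho,\qquad \p_te+\p_1(ue)=0 .
\]

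\subsection{An overview of the known theory}
In 1D, global regularity for smooth data with $\rho_0>0$ is due to Shvydkoy and Tadmor \cite{ST} and to Do, Kiselev, Ryzhik and Tan \cite{DKRT}. For general multi-dimensional flows the entropy has a source, and the results of \cite{Shv,DMPW} require small data. For \eqref{uni} the smooth theory was built in stages. Lear and Shvydkoy \cite{LS} treated $\al>1$. Lear \cite{Lear} treated $\al=1$ with null entropy or small amplitude, and Li, Miao, Tan and Xue \cite{LMTX} removed these restrictions. Recently Tan and Xue \cite{TX} settled $\al<1$. We will use the outcome \cite[Theorem 1.1]{LMTX}, \cite[Theorem 1.1]{TX}:
\begin{equation}\label{smooth}
\text{for $0<\al<2$, smooth data with $\rho_0>0$ give a global smooth solution of \eqref{uni} with $\rho>0$.}
\end{equation}
Weak solutions with bounded entropy were constructed by Leslie \cite{Les} in 1D, and by Lear \cite{Lear} for \eqref{uni} with $\al\in[1,2)$. Uniqueness is left open in \cite{Lear}.

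All these large-data results keep the density away from zero by means of a bound on $e/\rho$. On the other side, the singular solutions of Tan \cite{Tan} and of Arnaiz and Castro \cite{AC} contain vacuum from the start. One may therefore suspect that a positive density is all that global regularity needs, and that the bound on $e$ is a technical convenience. In this note we show that it is not so, and we determine what is needed.

\subsection{New results}
Write $x=(x_1,x')$. For $\max\{0,1-\al\}<\ga<1$ let
\[
\cX^\ga:=\big\{(\rho,u):\ u\in C^\ga(\T^n),\ \ \rho=M(x')+\p_1w>0\ \text{ with } M,w\in C^{\al+\ga}(\T^n)\big\}.
\]
For functions of $x_1$ alone, this is the set of $(\rho,u)\in C^{\al+\ga-1}\times C^\ga$ with $\rho>0$. The condition $\ga>1-\al$ says that $\cX^\ga$ is subcritical for the scaling $\rho(\lambda x,\lambda^\al t)$, $\lambda^{\al-1}u(\lambda x,\lambda^\al t)$. The threshold turns out to lie strictly above the scaling exponent, at
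\[
\ga_*:=\frac1{1+\al}.
\]
Below, a solution is a non-vacuous weak solution in the sense of Definition \ref{def}. We call it \emph{classical} if $u$ is continuously differentiable, $\rho$ is H\"older continuous, and the velocity equation holds pointwise. We denote by $\bar u=\int\rho_0u_0/\int\rho_0$ the mean velocity.

\begin{theorem}[Sharp threshold for global regularity]\label{t:main}
Let $n\ge1$, $0<\al<2$ and $\max\{0,1-\al\}<\ga<1$. For every $(\rho_0,u_0)\in\cX^\ga$, system \eqref{uni} has a unique solution on a maximal interval $[0,T_*)$, with $T_*>0$. It stays in $\cX^\ga$, it is classical for $t>0$, and its density is bounded above on $[0,T_*)$. If $T_*<\infty$, then $\min\rho(t)\to0$ as $t\to T_*$. Moreover,
\[
T_*=\infty\ \text{ for all data in }\cX^\ga\qquad\Longleftrightarrow\qquad \ga\ge\ga_* .
\]
When $\ga\ge\ga_*$, the density is bounded below uniformly in time, and there is a profile $\rho_\infty$ such that
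\begin{equation}\label{flock}
\|u(t)-\bar u\|_{W^{1,\infty}}+\|\rho(\cdot,t)-\rho_\infty(\cdot-\bar ut\,e_1)\|_{\infty}\le Ce^{-ct},\qquad t\ge1 .
\end{equation}
\end{theorem}

The data that break down are explicit. Let $S(x)=\sgn(\sin2\pi x_1)\,|\sin2\pi x_1|^\ga$.

\begin{theorem}[Vacuum formation in finite time]\label{t:vac}
Let $n\ge1$, $0<\al<2$ and $\max\{0,1-\al\}<\ga<\ga_*$. For every sufficiently small $a>0$ there is $B_0$ such that, for all $B\ge B_0$, each of the data
\begin{align}
\rho_0&=1, & u_0&=B\sin2\pi x_1+aS,\label{dataA}\\
\rho_0&=1-a\,\p_1\Lambda^{-\al}S, & u_0&=B\sin2\pi x_1\label{dataB}
\end{align}
belongs to $\cX^\ga$ and has $T_*<\infty$. The solution is classical on $(0,T_*)$, $\min\rho(t)\to0$ as $t\to T_*$, and $\int_{T_*/2}^{T_*}\|\p_1u\|_\infty\dd t=\infty$.
\end{theorem}

These are also solutions of the full system \eqref{EAS}. In \eqref{dataB} the velocity is analytic, and the density is a small $C^\beta$ perturbation of a constant. Here $\beta=\al+\ga-1$ can be taken arbitrarily close to $\al^2/(1+\al)$, and by Theorem \ref{t:main} it cannot reach this value. For $\al=1$, the threshold is $C^{1/2}$ for both unknowns.

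Only regularity along the flow is needed to prevent vacuum. For $0<\ga\le1$ consider the condition
\begin{equation}\label{H}\tag{$H_\ga$}
\rho_0,\ \rho_0^{-1},\ u_0\in L^\infty,\quad \rho_0>0,\qquad \sup_{0<\ell\le1}\ \ell^{-\ga}\,\Big\|\int_0^\ell e_0(\cdot+se_1)\dd s\Big\|_{\infty}<\infty,
\end{equation}
where $e_0=\p_1u_0-\La\rho_0$ is a distribution. Bounded entropy is the case $\ga=1$. Data in $\cX^\ga$ satisfy \eqref{H}. So does a smooth positive density together with a bounded velocity that is uniformly $C^\ga$ in $x_1$ and only measurable in $x'$.

\begin{theorem}[Existence and uniqueness of weak solutions]\label{t:weak}
Let $n\ge1$ and $0<\al<2$. If the data satisfy \eqref{H} for some $\ga>0$, then \eqref{uni} has at most one non-vacuous weak solution on any time interval. If $\ga\ge\ga_*$, then a global one exists. Its density is bounded above and below uniformly in time, and $\|u(t)-\bar u\|_\infty\le Ce^{-ct}$.
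\end{theorem}

This answers the uniqueness question of \cite{Lear}, and it extends the existence theorem there to $\al<1$ and to unbounded entropy. By Theorem \ref{t:vac}, the exponent $\ga_*$ cannot be lowered.

\medskip\noindent\textbf{Remark:} The exponent can be guessed as follows. In 1D the mass function $m$ obeys $u=\La m+\Psi(m)$, where $\Psi$ is fixed by the data and is $C^\ga$. Near an emerging vacuum with $\rho\approx|x|^\kappa$, the two terms balance when $1+\kappa=\al/(1-\ga)$. The local time scale $|x|^\al/\rho$ then tends to zero exactly when $\kappa<\al$, that is, when $\ga<\ga_*$.

\medskip\noindent\textbf{Remark:} As in Elgindi's theorem for the Euler equations \cite{Elg}, our singular solutions are classical but not $C^\infty$. By \eqref{smooth} this is unavoidable for unidirectional flows. We do not settle the regularity problem for smooth data that are not unidirectional.

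\medskip
We rely on several known ideas. Comparison for the mass function appears, for null entropy in 1D, in \cite{BKM}. The transported primitive of $e$, and the monotone first-order structure behind our uniqueness proof, have been used for bounded or weakly singular kernels in \cite{CZ,LT,PP,AL}. Our contact arguments adapt the modulus of continuity method \cite{KNV,Kis,DKRT} and the doubling method of Ishii and Lions \cite{IL}. We apply the former to the mass of segments instead of the oscillation of $\rho$, which is what removes the need for a pointwise bound on $e$.

\medskip\noindent\textit{Notation:} $C^s$ is the H\"older--Zygmund space $B^s_{\infty,\infty}$, and $\delta_hf=f(\cdot+h)-f$. The letters $c,C$ denote positive constants that may change from line to line.

\medskip\noindent\textit{Organization:} Section \ref{s:dens} contains the bounds on the density. Weak solutions are treated in Section \ref{s:weak}, and classical solutions in Section \ref{s:class}. Vacuum formation is proved in Section \ref{s:vac}.

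\section{Bounds on the density with unbounded entropy}\label{s:dens}

In this section $(\rho,u)$ is a smooth solution. We fix $\max\{0,1-\al\}<\ga<1$ and put
\[
\theta:=\tfrac12\min\{1,\al+\ga-1\},\qquad\text{so that}\quad 0<\theta<\min\{1,\al\},\quad 1+\theta-\al<\ga .
\]

\step{Step 1: mass and entropy of a segment.}
For $\ell>0$ define
\begin{equation}\label{muE}
\mu_\ell(x):=\int_0^\ell\rho(x+se_1)\dd s,\qquad
E_\ell(x):=\int_0^\ell e(x+se_1)\dd s=u(x+\ell e_1)-u(x)-\La\mu_\ell(x).
\end{equation}
Both are conserved when the segment moves with the flow. In particular, the slice mass $M(x')=\mu_1$ does not depend on time. Condition \eqref{H} implies that, for some $K$,
\begin{equation}\label{HK}
|E_\ell|\le K(\mu_\ell^\ga+\mu_\ell)\qquad\text{for all }\ell>0 .
\end{equation}
This inequality is preserved by the flow. By Jensen's inequality it is also preserved when $\rho$ and $u$ are mollified. Let $M\le\bar M$. Since $(\ell-1)M\le\mu_\ell\le(\ell+1)M$ and $\mu_2=2M$, there is $K_1=K_1(K,\bar M)$ with
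\begin{equation}\label{K1}
|E_\ell|\le K_1\mu_\ell^\ga\qquad\text{for }0<\ell\le2 .
\end{equation}

\begin{proposition}\label{p:dens}
Let the data satisfy \eqref{HK}, $M\le\bar M$ and $0<\rho_-\le\rho_0\le\rho_+$. Then:
\begin{itemize}
\item[(i)] $\rho\le C(K,\bar M,\rho_+)$ for all $t\ge0$;
\item[(ii)] $\rho\ge\rho_-/16$ for $0\le t\le\tau$, where $\tau=\tau(K,\bar M,\rho_-)>0$;
\item[(iii)] if $\ga=\ga_*$, then $\rho\ge c(K,\bar M,\rho_-)>0$ for all $t\ge0$.
\end{itemize}
\end{proposition}

The proof occupies the rest of the section.

\step{Step 2: dissipation at a contact.}

\begin{lemma}\label{l:diss}
Let $h$ be smooth on $\R^n$ and bounded together with its derivatives, and let $H_r(x)=\int_0^rh(x+se_1)\dd s$. Let $g$ be continuous, bounded and nondecreasing on $[0,\infty)$, and let $f(r)=\int_0^rg$. Suppose that $H_r\ge f(r)$ everywhere for all $r>0$, and that $H_\ell(x)=f(\ell)$ for some $x$ and $\ell>0$. Then, with $c_0=c_0(n,\al)>0$,
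\[
\La H_\ell(x)\le-c_0\,\ell\, D(\ell),\qquad D(\ell):=\int_\ell^\infty r^{-\al}\,|\mathrm dg(r)| .
\]
\end{lemma}

\begin{proof}
Extend $f$ as an odd function. Fix $z'$ and $N$, and put $k(s)=\min\{\phi(s,z'),N\}$. The function $W=k*\mathbf 1_{[-\ell/2,\ell/2]}$ is even and nonincreasing on $(0,\infty)$. It is therefore a positive superposition of indicators of intervals $(-y,y)$. The integral of $h$ over any segment of length $2y$ in the direction $e_1$ is at least $f(2y)=\int_{-y}^yg(2|\sigma|)\dd\sigma$. Hence
\begin{align*}
\int k(s)H_\ell\big(x+(s,z')\big)\dd s&=\int W(y)\,h(x_1+\tfrac\ell2+y,x'+z')\dd y\\
&\ge\int W(y)g(2|y|)\dd y=\int k(s)\,\frac{f(\ell+2s)+f(\ell-2s)}2\dd s .
\end{align*}
The second difference
\[
\Delta(z):=f(\ell+z)+f(\ell-z)-2f(\ell)=\int_0^{|z|}\big(g(\ell+s)-g(|\ell-s|)\big)\dd s
\]
is nonnegative. Integrating in $z'$ and letting $N\to\infty$, we find
\[
\La H_\ell(x)\le-\frac12\int_{\R^n}\phi(z)\Delta(2z_1)\dd z=-c\int_0^\infty\big(g(\ell+s)-g(|\ell-s|)\big)s^{-\al}\dd s .
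\]
For $r\ge\ell$, the increment $\mathrm dg(r)$ is counted in the last integral for all $s\in(r-\ell,r+\ell)$. This interval has length $2\ell$, and $s\le2r$ on it. The claim follows.
\end{proof}

Now consider a barrier $f(\ell,t)$ as in the lemma, with $g=\p_\ell f>0$ and $g(r)-g(0)\ge cr^\theta$ for small $r$. Suppose that $\mu_\ell>f(\ell,t)$ holds for all $\ell>0$ at $t=0$, and for all $t$ when $\ell\ge2$. If this inequality ever fails, let $t_1$ be the first time of failure. At that time $\mu_\ell\ge f$. Since $\mu_\ell=\rho\ell+O(\ell^2)$ and $\theta<1$, this forces $\rho>g(0)$. So the failure does not come from $\ell\to0$, and at time $t_1$ some segment of length $\ell\in(0,2)$ has mass exactly $f(\ell,t_1)$.

Move this segment with the flow and call $L(t)$ its length. Its mass is constant, so $\frac{\mathrm d}{\mathrm dt}f(L(t),t)\ge0$ at $t_1$. On the other hand, \eqref{muE}, \eqref{K1} and Lemma \ref{l:diss} give
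\[
L'(t_1)=E_\ell+\La\mu_\ell\le K_1f^\ga-c_0\ell D(\ell).
\]
Thus the bound $\mu_\ell>f$, and with it $\rho\ge g(0)$, persists as long as
\begin{equation}\label{crit}
\p_tf+g(\ell)\big(K_1f^\ga-c_0\,\ell D(\ell)\big)<0\qquad\text{for }0<\ell<2 .
\end{equation}
The same argument works for a time-independent upper barrier $\mu_\ell<f$, with $g$ nonincreasing and $g(0)-g(r)\ge cr^\theta$ for small $r$. One applies the lemma to $-\rho$ and $-g$, and the condition is again $K_1f^\ga<c_0\ell D(\ell)$.

\step{Step 3: the upper bound.}
Let $f_A$ be the barrier with $g(r)=2\bar M+A(1+r^\theta)^{-1}$. For $\ell\ge1$ we have $f_A(\ell)>2\bar M\ell\ge\mu_\ell$, so there is no contact. For $\ell\le1$,
\[
f_A^\ga\le(2\bar M+A)^\ga\ell^\ga,\qquad \ell D(\ell)\ge cA\ell^{1+\theta-\al}\ge cA\ell^\ga .
\]
Since $\ga<1$, the inequality $\mu_\ell<f_A$ is preserved for all $A\ge A_0(K,\bar M)$. It holds initially if $A\ge2\rho_+$, and (i) follows. Letting $A'\downarrow A$, we see that the non-strict inequality
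\begin{equation}\label{upper}
\mu_\ell\le f_A(\ell)\qquad\text{for all }\ell>0
\end{equation}
is preserved by the flow too. It is also preserved by mollification.

\step{Step 4: the lower bound for a short time.}
Take $g=\lambda(t)(1+\min\{r,4\}^\theta)$ with $\lambda=\frac18\rho_-e^{-Nt}$. Then $g<\rho_-/2$. Hence $\mu_\ell>f$ initially, and also for $\ell\ge2$, where $\mu_\ell\ge(\ell-1)\rho_-$. As long as $e^{-Nt}\ge\frac12$,
\[
K_1f^\ga-c_0\ell D(\ell)\le K_1(3\lambda\ell)^\ga-c\lambda\ell^{1+\theta-\al}\le C_1\ell\qquad\text{for }0<\ell<2 .
\]
Indeed, the middle expression is negative for small $\ell$, and $C_1>0$ depends only on $K_1$ and $\rho_-$. Since $f\ge\lambda\ell$ and $g\le3\lambda$, the left side of \eqref{crit} is at most $(3C_1-N)f$. The choice $N=4C_1$ proves (ii).

\step{Step 5: the lower bound for all time.}
Let $\ga=\ga_*$, so that $(1+\al)\ga=1$. Put $b=\rho_-/8$. We will choose, in this order, small parameters $a\in(0,b]$, $\ep\in(0,\al/2)$ and $r_0\in(0,1)$. With $\kappa=\al-\ep$, set
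\[
g(r)=b\min\{(r-3)_+,1\}+a\min\{r,1\}^\kappa+a\,r_0^\kappa\big(1+\min\{r/r_0,1\}^\theta\big).
\]
Again $g\le\rho_-/2$, so it is enough to check that $K_1f^\ga<c_0\ell D(\ell)$ for $0<\ell<2$.

Suppose first that $r_0/2\le\ell<2$. Then $f\le9a\ell^{1+\kappa}$, so
\[
f^\ga\le(9a)^\ga\,\ell\,\ell^{-\ep\ga}\le(9a)^\ga\,\ell\,\big(1+(\ell^{-\ep}-1)_+\big).
\]
The first two terms of $g$ give
\[
D(\ell)\ge4^{-\al}b+\frac{\al a}{2\ep}\,(\ell^{-\ep}-1)_+ .
\]
Choose $a$ so that $K_1(9a)^\ga<c_04^{-\al}b$, and then $\ep$ so that $K_1(9a)^\ga<c_0\al a/(2\ep)$. This settles the first range, whatever the value of $r_0$.

Suppose next that $s:=\ell/r_0\le\frac12$. Then $f\le3ar_0^\kappa\ell$. Using the last term of $g$ on $(\ell,2\ell)$, we get
\[
f^\ga\le(3a)^\ga\,r_0^{1-\ep\ga}s^\ga,\qquad \ell D(\ell)\ge c\,a\,r_0^{1-\ep}s^{1+\theta-\al}\ge c\,a\,r_0^{1-\ep}s^\ga .
\]
The ratio of the two bounds is a constant times $r_0^{\ep(1-\ga)}$, which is small for small $r_0$. Therefore $\rho\ge g(0)=ar_0^\kappa$ for all time. This proves (iii).\qed

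\section{Existence and uniqueness of weak solutions}\label{s:weak}

\step{The mass function.}
Let $w_0$ be the $x_1$-primitive of $\rho_0-M$ with zero mean in $x_1$, and set
\[
w:=w_0-\int_0^t\rho u\dd s,\qquad m:=x_1M(x')+w .
\]
Then $w$ is periodic, and the continuity equation gives $\p_1m=\rho$ and $\p_tm=-\rho u$. So $m$ is constant along particle paths. For a smooth solution, the function
\[
\psi:=u-\La w-x_1\La M
\]
satisfies $\p_1\psi=e$ and $\p_t\psi=\p_tu+\La(\rho u)=-ue$. Hence it is constant along particle paths too, and
\begin{equation}\label{first}
u=\La w+\chi,\qquad \chi:=\Psi(m,x')+x_1\La M,
\end{equation}
where $\Psi$ is determined by the data through $\Psi(m_0(x),x')=\psi_0(x)$.

By Galilean invariance we assume from now on that $\bar u=0$. For smooth solutions we have the alignment estimate \cite{TT}, \cite[Lemma 2.3]{LMTX}
\begin{equation}\label{align}
\|u(t)\|_\infty\le e^{-ct}\operatorname{osc}u_0,
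\end{equation}
with $c$ depending only on $n$, $\al$ and the total mass. In particular, particles travel a bounded distance, and $w$ is bounded. Moreover,
\[
\La M=-E_1,\qquad \psi_0(x+\ell e_1)-\psi_0(x)=E_\ell(x,0),\qquad \int_0^1\psi_0\dd x_1=\int_0^1u_0\dd x_1-\tfrac12\La M .
\]
Thus \eqref{HK} gives $|\psi_0|\le C(1+|x_1|)$, and therefore
\begin{equation}\label{wbound}
\|\La M\|_\infty+\sup_{t\ge0}\big(\|w(t)\|_\infty+\|\La w(t)\|_\infty\big)\le C .
\end{equation}
The constant depends only on $K$, $\|u_0\|_\infty$ and the bounds on $\rho_0$. By mollification, all data satisfying \eqref{H} have $M,w_0\in H^\al\cap L^\infty$.

\step{Definition of weak solution.}

\begin{definition}\label{def}
Let the data satisfy \eqref{H} for some $\ga>0$. A pair $(\rho,u)$ with $\rho>0$ is a \emph{non-vacuous weak solution} on $[0,T]$ if:
\begin{itemize}
\item $\rho,\rho^{-1},u\in L^\infty(\T^n\times(0,T))$ and $u,w\in L^2(0,T;H^{\al/2})$;
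\item the continuity equation holds in the sense of distributions, with datum $\rho_0$;
\item for a.e.\ $t$ and all smooth periodic $F$,
\begin{multline}\label{mom}
\int_{\T^n}\rho uF(t)\dd x-\int_{\T^n}\rho_0u_0F(0)\dd x-\int_0^t\!\!\int_{\T^n}\rho u(\p_tF+u\p_1F)\dd x\dd s\\
=-\frac12\int_0^t\!\!\int_{\T^n\times\R^n}\phi(x-y)\big(u(x)-u(y)\big)\big(F(x)-F(y)\big)\rho(x)\rho(y)\dd x\dd y\dd s .
\end{multline}
\end{itemize}
\end{definition}

The weak solutions of \cite{Lear} belong to this class. For them $\rho u\in L^2H^{\al/2}$, so $w\in L^2H^{\al/2}$, and \eqref{mom} is the momentum formulation derived in \cite[Section 4]{Lear}.

\step{Construction of a weak solution.}
Mollify the data, and subtract a vanishing constant from the velocity to keep $\bar u=0$. Let $(\rho^k,u^k)$ be the global smooth solutions given by \eqref{smooth}. Suppose that on $[0,T]$ the densities $\rho^k$ are bounded above and below uniformly in $k$.

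The energy equality then bounds $u^k$ in $L^2H^{\al/2}$, and \eqref{wbound} bounds $w^k$ in $L^\infty H^\al$. The time derivatives of $\rho^k$ and $\rho^ku^k$ are bounded in $L^2H^{-1}$. Along a subsequence, $\rho^k$ and $\rho^ku^k$ converge in $C([0,T];H^{-\al/2})$, while $u^k\rightharpoonup u$ in $L^2H^{\al/2}$. It follows that $\rho^ku^k\to\rho u$ and $\rho^k(u^k)^2\to\rho u^2$ in distributions.

On the right side of \eqref{mom}, the region $|x-y|<r$ contributes $O(r^{1-\al/2})$, uniformly in $k$. Outside this region, the term $(\rho^ku^k)(x)\rho^k(y)-\rho^k(x)(\rho^ku^k)(y)$ is tested against a fixed integrable function, and it converges weak-$*$ at every time. So the limit is a non-vacuous weak solution, and it satisfies \eqref{align}.

If \eqref{H} holds with $\ga\ge\ga_*$, then it holds with $\ga=\ga_*$. Proposition \ref{p:dens}(i) and (iii) give the required bounds for all time. This proves the existence part of Theorem \ref{t:weak}.

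\step{Uniqueness.}
Let $(\rho,u)$ be a non-vacuous weak solution, and let $Y=m/M$. For a.e.\ $x'$, the function $Y$ is Lipschitz in $(x_1,t)$ with $c\le\p_1Y\le C$, and the constants do not depend on $x'$. Also $Y-x_1=w/M\in L^2H^{\al/2}$. Define $X(a,t)$ by
\[
Y(X(a,t),a',t)=a_1,\qquad\text{and put}\quad V:=\p_tX=u(X,a',t).
\]
The change of variables $x=(X(a,t),a')$ turns $\rho\dd x$ into the fixed measure $\mathrm d\nu=M(a')\dd a$.

Let $\cK$ be the set of bounded $f\in H^{\al/2}(\T^n)$ that are Lipschitz in $a_1$, uniformly in $a'$. Recall that
\[
\|f\|^2_{\dot H^{\al/2}}\approx\sum_{j=1}^n\int_0^1\|\delta_{se_j}f\|_2^2\,s^{-1-\al}\dd s .
\]
For $f\in\cK$ put $F(x,t)=f(Y(x,t),x')$. If $h$ is orthogonal to $e_1$, then
\[
|\delta_hF|(x)\le C|\delta_hY|(x)+|\delta_hf|(Y(x),x'),\qquad |\delta_hX|(a)\le C|\delta_hY|(X(a),a').
\]
In the direction $e_1$ all these functions are Lipschitz. Hence $F\in L^2H^{\al/2}$, and $X(\cdot,t)-a_1\in\cK$ for a.e.\ $t$. Since $F$ is also Lipschitz in $(x_1,t)$, mollification shows that it is admissible in \eqref{mom}. It satisfies $\p_tF+u\p_1F=0$.

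Write $[f]=f(a)-f(b)$ and $V_0=u_0(X(a,0),a')$. For a.e.\ $t$ and all $f\in\cK$, identity \eqref{mom} becomes
\[
\int(V(t)-V_0)f\dd\nu=-\frac12\int_0^t\!\!\iint\phi([X],a'-b')\,[V]\,[f]\dd\nu(a)\dd\nu(b)\dd s .
\]
The integral converges absolutely by the Cauchy--Schwarz inequality. For a.e.\ $(a,b)$, the path $s\mapsto([X(s)],a'-b')$ avoids the origin. Since $[V]=\p_s[X]$, we may integrate in time first:
\[
\int(V(t)-V_0)f\dd\nu=-\frac12\iint\Big(\int_{[X(0)]}^{[X(t)]}\phi(r,a'-b')\dd r\Big)[f]\dd\nu(a)\dd\nu(b).
\]
Let $\tilde X,\tilde V$ come from a second solution with the same data. Subtract the two identities, and choose $f=X(t)-\tilde X(t)\in\cK$. Since $\phi\ge0$, for a.e.\ $t$ we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int|X-\tilde X|^2\dd\nu=-\frac12\iint\Big(\int_{[\tilde X]}^{[X]}\phi(r,a'-b')\dd r\Big)\big([X]-[\tilde X]\big)\dd\nu(a)\dd\nu(b)\le0 .
\]
Thus $X=\tilde X$. Then $m=\tilde m$, and the two solutions coincide. Theorem \ref{t:weak} is proved.\qed

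\section{Classical solutions and strong flocking}\label{s:class}

We now show that, in $\cX^\ga$, bounds on the density control everything else.

\begin{proposition}\label{p:reg}
Let $(\rho,u)$ be a smooth solution with $\bar u=0$ and $0<\rho^-\le\rho\le\rho^+$ on $[0,T)$, where $T\le\infty$. For every $t_0>0$ there are $\ep>0$ and $C$ such that
\[
\|w(t)\|_{C^{\al+\ga}}+\|u(t)\|_{C^{\max\{1,\al\}+\ep}}\le C,\qquad t_0\le t<T .
\]
The constants depend only on $n,\al,\ga,t_0,\rho^\pm$ and $\|u_0\|_{C^\ga}+\|M\|_{C^{\al+\ga}}+\|w_0\|_{C^{\al+\ga}}$.
\end{proposition}

Since $\al+\ga>1$, the functions $M$ and $w_0$ are Lipschitz, and $\Psi$ is $C^\ga$ on bounded sets. The function $\chi$ in \eqref{first} is periodic, and $w$ is bounded. So
\begin{equation}\label{chi}
|\chi(x)-\chi(y)|\le C\big(|w(x)-w(y)|+|x-y|\big)^\ga\qquad\text{for }|x-y|\le1 .
\end{equation}

\step{Step 1: Lipschitz bound in all directions.}
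Let $\omega(0)=0$ and $\omega'(r)=L(1-r^\theta)_+$. For large $L$, the function $w_0$ strictly obeys the modulus of continuity $\omega$. Suppose that this fails for $w$ at some first time. As in Section \ref{s:dens}, the failure occurs at two distinct points:
\[
w(x)-w(y)=\omega(r),\qquad r=|x-y|>0 .
\]
Since $w$ is bounded, $r\le C/L\le\frac12$. Apply Lemma \ref{l:diss} in the direction $\xi=(x-y)/r$, with $h=-\p_\xi w$ and $g=-\omega'$. It gives $\La w(x)-\La w(y)\ge cLr^{1+\theta-\al}$. By \eqref{first} and \eqref{chi}, for large $L$,
\[
u(x)-u(y)\ge cLr^{1+\theta-\al}-C(Lr)^\ga\ge\tfrac c2Lr^{1+\theta-\al}.
\]
At the contact $\nabla w(x)=\nabla w(y)$, and so $|\rho(x)-\rho(y)|=|M(x')-M(y')|\le Cr$. Since $\p_tw=-\rho u$,
\[
\p_t\big(w(x)-w(y)\big)\le-\tfrac c2\rho^-Lr^{1+\theta-\al}+Cr<0
\]
for large $L$. This is a contradiction. Hence $\|\nabla w\|_\infty\le L$, and $\chi$ is bounded in $C^\ga$. The flow map $\Phi_t$ has bounded displacement and satisfies $m(\Phi_t(a),t)=m_0(a)$. It is therefore bi-Lipschitz, uniformly in $t$.

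This bound plays the role of the estimate on $\nabla\Lambda^{-\al}u$ in \cite{TX}, where $e$ is bounded.

\step{Step 2: H\"older regularization.}
We use the following case of a theorem of Schwab and Silvestre \cite[Theorem 1.1]{SS}. Let $v$ be a bounded solution of
\[
\p_tv+b\cdot\nabla v-\int\big(v(x+z)-v(x)\big)J(x,z,t)\dd z=F\qquad\text{on }\R^n\times(-1,0],
\]
with $c\phi(z)\le J\le C\phi(z)$. Assume either that $\al<1$ and $b=0$, or that $\al\ge1$, $b$ is bounded and $J$ is even in $z$. Then $[v(0)]_{C^{\ep_0}(B_{1/2})}\le C(\|v\|_\infty+\|F\|_\infty)$. Here $\ep_0$ and $C$ depend only on $n$, $\al$ and the bounds on $J$ and $b$.

For $|h|\le1$, the difference $v=\delta_hw$ satisfies
\[
\p_tv+u(\cdot+h)\,\p_1v+\rho\La v=F,\qquad F:=-u(\cdot+h)\,\delta_hM-\rho\,\delta_h\chi ,
\]
with $|v|\le C|h|$ and $|F|\le C|h|^\ga$. If $\al\ge1$, the drift remains bounded under rescaling to small scales, and the theorem applies. If $\al<1$, we apply it to $v(\Phi_t(a)-h,t)$. This function solves an equation without drift, with kernel
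\[
\rho(\Phi_t(a)-h)\,\phi\big(\Phi_t(a)-\Phi_t(a+z)\big)\det\nabla\Phi_t(a+z),
\]
which is comparable to $\phi(z)$ by Step 1. In both cases, for $t\ge t_0/4$ and $R\le R_0(t_0)\le 1$,
\[
|v(x,t)-v(y,t)|\le C\Big(\frac{|x-y|}R\Big)^{\ep_0}\big(|h|+R^\al|h|^\ga\big).
\]
Choose $y=x+h$ and $R=R_0|h|^{(1-\ga)/\al}$. We obtain $|\delta_h^2w|\le C|h|^{1+\ep_1}$, where $\ep_1=\ep_0(\al+\ga-1)/\al>0$. Thus $w\in C^{1+\ep_1}$ and $\rho\in C^{\ep_1}$ for $t\ge t_0/4$. We decrease $\ep_1$ so that $\ep_1<\min\{\ga,\al+\ga-1,2-\al\}$.

\step{Step 3: Schauder estimates.}

\begin{lemma}\label{l:sch}
Let $0<\sigma<1$, and let $v$ be smooth and periodic on $[t_1,T)$, with $v(t_1)=0$. Suppose that for each $(x,t)$ there are numbers $b\in\R$ and $a\ge\rho^-$ such that $G:=\p_tv+b\,\p_1v+a\La v$ satisfies
\[
|G(y,t)-G(x,t)|\le N|y-x|^\sigma\qquad\text{for all }y .
\]
Then $\sup_t\|v\|_{C^{\al+\sigma}}\le C(N+\sup_t\|v\|_\infty)$.
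\end{lemma}

\begin{proof}
We use the frequency-localized maximum principle, as in \cite{WZ}. Let $v_j=\Delta_jv$ be a Littlewood--Paley block with frequencies of size $2^j$. Let $|v_j|$ attain its maximum over $\T^n\times[t_1,t_2]$ at $(x,t)$, say with $v_j(x,t)>0$. There $\p_tv_j\ge0$ and $\p_1v_j=0$, so
\[
a\La v_j(x)\le\Delta_jG(x)\le CN2^{-j\sigma}.
\]
Take a Schwartz function $k$ with $\int k=1$ and with spectrum near the origin, so that $k_j=2^{jn}k(2^j\cdot)$ satisfies $k_j*v_j=0$. Since $|k_j|\le C2^{-j\al}\phi$,
\[
v_j(x)=\int k_j(z)\big(v_j(x)-v_j(x-z)\big)\dd z\le C2^{-j\al}\La v_j(x)\le CN2^{-j(\al+\sigma)} .\qedhere
\]
\end{proof}

We always take $a=\rho(x,t)$. Below, $\zeta(t)$ is a smooth cutoff that vanishes until the preceding bounds are in force and equals $1$ shortly afterwards. All the cutoffs equal $1$ for $t\ge t_0$. We work on compact time intervals, where all norms are finite. Note that $v=\zeta u$ solves
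\[
\p_tv+u\p_1v=\cC(v,\rho)+\zeta'u .
\]

\smallskip\noindent\emph{The case $\al<1$.} Put $\sigma=1-\al+\ep_1$. By \eqref{first}, $u$ is bounded in $C^\sigma$. For $v=\zeta u$ and $b=u(x)$ we have
\[
G(y)=(u(x)-u(y))\,\p_1v(y)+R_x(y)+\zeta'u(y),
\]
where
\[
R_x(y)=\int\phi(y-z)(v(z)-v(y))(\rho(z)-\rho(x))\dd z .
\]
Let $r=|x-y|$. The region $|z-x|\le2r$ contributes at most $C\|\nabla v\|_\infty r^{1-\al+\ep_1}$ to each of $R_x(x)$ and $R_x(y)$. Outside it, the two integrands differ by at most $C\|\nabla v\|_\infty\,r\,|z-x|^{-n-\al+\ep_1}$, and $\ep_1<\al$. Hence
\[
|R_x(y)-R_x(x)|\le C\|\nabla v\|_\infty r^\sigma .
\]
Lemma \ref{l:sch} applies with $N=C(1+\sup_t\|\nabla v\|_\infty)$. Since $\al+\sigma>1$, interpolation absorbs the gradient, and $u$ is bounded in $C^{1+\ep_1}$.

\smallskip\noindent\emph{The case $\al\ge1$.} First take $v=\zeta w$ and $b=0$. Then
\[
G(y)=\zeta'w(y)-\zeta\rho(y)\chi(y)+\zeta\,(\rho(x)-\rho(y))\La w(y),
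\]
and $\La w=u-\chi$ is bounded. The lemma with $\sigma=\ep_1$ bounds $w$ in $C^{\al+\ep_1}$. Therefore $u$ is bounded in $C^{\ep_1}$, and $\rho$ is bounded in $C^{q}$, where $q=\al-1+\ep_1<1$.

Next write $\cC(v,\rho)=-\rho\La v+R$, with $R=\int\phi(z)\,\delta_zv\,\delta_z\rho\dd z$. For $|h|\le1$,
\[
|\delta_hR|\le C\|\nabla v\|_\infty\int_0^\infty\big(\min\{|h|,r\}\,r^{q}+\min\{r,1\}\min\{|h|,r\}^{q}\big)\frac{\mathrm dr}{r^{1+\al}}\le C\|\nabla v\|_\infty|h|^{\ep_1/2}.
\]
For $v=\zeta u$ and $b=u(x)$ we have
\[
G(y)=(u(x)-u(y))\,\p_1v(y)+(\rho(x)-\rho(y))\La v(y)+R(y)+\zeta'u(y).
\]
So the lemma applies with $\sigma=\ep_1/2$ and $N=C\big(1+\sup_t(\|\nabla v\|_\infty+\|\La v\|_\infty)\big)$. By interpolation, $u$ is bounded in $C^{\al+\ep_1/2}$.

\smallskip
In both cases $\La w=u-\chi$ is now bounded in $C^\ga$, so $w$ is bounded in $C^{\al+\ga}$. Proposition \ref{p:reg} is proved.\qed

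\step{Step 4: the maximal solution.}
Let $(\rho_0,u_0)\in\cX^\ga$. By Proposition \ref{p:dens}(i) and (ii), the construction of Section \ref{s:weak} gives a solution on an interval $[0,\tau]$. Proposition \ref{p:reg} bounds the approximations for $t\ge t_0$. In particular, it bounds $\rho^k$ in $C^{\al+\ga-1}$, and hence it bounds $\cC(u^k,\rho^k)$ and $\p_tu^k$. By the Arzel\`a--Ascoli theorem and interpolation, $\rho^k$, $\nabla u^k$, $\La w^k$ and $\cC(u^k,\rho^k)$ converge locally uniformly for $t>0$. So the solution is classical for $t>0$, it stays in $\cX^\ga$, and it satisfies \eqref{first}.

The inequalities \eqref{HK} and \eqref{upper} pass to the limit with the same constants. We can therefore restart from any later time $t$. The upper bound on $\rho$ does not change, and the new existence time depends only on $K$, $\bar M$ and $\min\rho(t)$. Together with uniqueness, this defines the maximal solution. It also shows that $\min\rho(t)\to0$ as $t\to T_*$ whenever $T_*<\infty$. In that case no non-vacuous weak solution exists on $[0,T_*]$.

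\step{Step 5: strong flocking.}
If $\ga\ge\ga_*$, Proposition \ref{p:dens}(iii) gives a lower bound on the density for all time. So $T_*=\infty$, and Proposition \ref{p:reg} holds with $T=\infty$. By \eqref{align} and interpolation, $\|u\|_{W^{1,\infty}}$ decays exponentially. Since $\p_tw=-\rho u$, the function $w$ converges exponentially in $L^\infty$. It is bounded in $C^{\al+\ga}$ with $\al+\ga>1$, so $\rho=M+\p_1w$ converges exponentially in $L^\infty$ as well. This is \eqref{flock}.

Theorem \ref{t:main} is now proved, except for the failure of global existence when $\ga<\ga_*$. That is the content of Theorem \ref{t:vac}.

\section{Vacuum formation in finite time}\label{s:vac}

Let $\max\{0,1-\al\}<\ga<\ga_*$, and define $\kappa$ by
\begin{equation}\label{kappa}
(1+\kappa)(1-\ga)=\al .
\end{equation}
The assumption on $\ga$ gives $0<\kappa<\al$. Note also that $1+\kappa-\al=(1+\kappa)\ga>0$.

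The function $S$ is odd and belongs to $C^\ga$, so $\Lambda^{-\al}S\in C^{\al+\ga}$. For small $a$, both \eqref{dataA} and \eqref{dataB} lie in $\cX^\ga$ and have $\frac12\le\rho_0\le\frac32$ and $M=1$. In both cases
\[
\psi_0=u_0-\La w_0=B\sin2\pi x_1+aS .
\]
By uniqueness the solution depends only on $x_1$, which we now call $x$, and $u$, $w$, $m$ are odd. On functions of $x$, the operator $\La$ has kernel $\phi_1(z)=c_{n,\al}|z|^{-1-\al}$. We take principal values symmetrically at infinity, so that $\La x=0$ and $\La m=\La w$.

The function $w$ is odd, so it has zero mean, and the restarts in Section \ref{s:class} do not change $\Psi$. Thus $m$ is continuously differentiable for $0<t<T_*$, and
\begin{equation}\label{meq}
\p_tm+\p_xm\,\big(\La m+\Psi(m)\big)=0 .
\end{equation}

We record three facts. First, $m$ is increasing and $m(k/2,t)=k/2$ for $k\in\Z$. Hence $m\le2x$ for $x\ge\frac14$. Second, $\Psi\ge0$ on $[0,\frac12]$. Third,
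\begin{equation}\label{Psi}
\Psi(\mu)\ge a\mu^\ga+B\mu\qquad\text{for }0\le\mu\le\tfrac18 .
\end{equation}
Indeed, $\mu=m_0(y)$ for some $y$ with $\frac23\mu\le y\le2\mu\le\frac14$, and then $\sin2\pi y\ge4y\ge\mu$.

\step{Step 1: comparison.}

\begin{lemma}\label{l:comp}
Let $f$ be smooth on $\R\times[t_1,t_2]$, where $0\le t_1<t_2<T_*$. Assume that $f$ is odd in $x$, that $\p_xf>0$, and that $|\p_xf|\le C(1+|x|)^\kappa$. Suppose that $m\le f$ for $x\ge0$ at time $t_1$, and for $x\ge x_0$ at all times. Suppose also that
\begin{equation}\label{super}
\Psi(m)\ge-\La f-\frac{\p_tf}{\p_xf}\qquad\text{whenever }0<x<x_0\text{ and }m>f .
\end{equation}
Then $m\le f$ for $x\ge0$ and $t_1\le t\le t_2$.
\end{lemma}

\begin{proof}
Otherwise, $\max_{x\ge0}(m-f)$ reaches some level $\delta>0$ at a first time $t>t_1$, at a point $x\in(0,x_0)$. There $\p_xm=\p_xf$ and $\p_tm\ge\p_tf$. The function $h=f+\delta\sgn-m$ is odd, nonnegative on $(0,\infty)$, and vanishes at $x$. Therefore
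\[
\La h(x)=-\int_0^\infty h(y)\big(\phi_1(x-y)-\phi_1(x+y)\big)\dd y\le0 .
\]
The integral converges at infinity because $\kappa<\al$. Since $\La\sgn(x)>0$, we get $\La m(x)>\La f(x)$. Now \eqref{meq} and \eqref{super} give $\p_tm<\p_tf$, a contradiction.
\end{proof}

As a first application, take $f=2x$ and $x_0=\frac14$. Then \eqref{super} reduces to $\Psi(m)\ge0$, which holds because $m\le\frac12$ there. Hence
\begin{equation}\label{2x}
m(x,t)\le2x\qquad\text{for }x\ge0,\ 0\le t<T_* .
\end{equation}

\step{Step 2: a collapsing barrier.}
Fix a smooth, odd, nondecreasing function $g$ with $g'(0)=0$ and $g(x)=2x$ for $x\ge\frac1{16}$. Put
\[
f(x,t)=A(t)\,x\,s^\kappa+g(x),\qquad s=\big(x^2+\lambda(t)^2\big)^{1/2},
\]
where $A$ and $\lambda$ are positive and nonincreasing, with $A(0)=2$ and $\lambda(0)=1$. Note that $\p_xf\ge As^\kappa$. By \eqref{2x}, we have $m\le f$ at $t=0$, and for $x\ge x_0:=\frac1{16}$ at all times.

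Let $0<x<x_0$ and $m>f$. Then $m\le\frac18$ by \eqref{2x}. Using \eqref{Psi}, the inequality $x\le s$ and \eqref{kappa}, we obtain
\begin{equation}\label{drive}
\Psi(m)\ge aA^\ga x^\ga s^{\kappa\ga}+BAxs^\kappa\ge x\big(aA^\ga s^{\kappa-\al}+BAs^\kappa\big).
\end{equation}

To estimate $\La f$, let $P(y)=y(1+y^2)^{\kappa/2}$. Splitting the integral at $|z|=\frac12(1+|y|)$ and using $0<\kappa<\al$, we find
\[
|\La P'(y)|\le C(1+|y|)^{\kappa-\al}.
\]
Since $\La P(0)=0$ and $\kappa-\al>-1$, this integrates to $|\La P(y)|\le Cy(1+y)^{\kappa-\al}$ for $y>0$. Also $|\La g(x)|\le Cx$, because $g-2x$ is odd, smooth and compactly supported. By scaling,
\begin{equation}\label{drag}
-\La f\le C_2\,x\,\big(As^{\kappa-\al}+1\big)\qquad\text{for }x>0,
\end{equation}
with $C_2$ independent of $A$, $\lambda$, $a$ and $B$.

Since $\ga<1$, we can fix $A_1\in(0,1)$ so small that $C_2A_1\le\frac14aA_1^\ga$. We now move the barrier in two stages.

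\step{Step 3: the smooth part of the velocity lowers the density.}
For $0\le t\le t_1:=\log(2/A_1)$, take $\lambda=1$ and $A=2e^{-t}$. Then $s\ge1$ and $-\p_tf/\p_xf\le x$. By \eqref{drive} and \eqref{drag}, condition \eqref{super} holds as soon as $BA_1\ge3C_2+1$.

\step{Step 4: the rough part opens the vacuum.}
For $t\ge t_1$, take $A=A_1$, and let $\lambda$ solve
\[
\lambda'=-\eta\,\lambda^{1+\kappa-\al},\qquad\lambda(t_1)=1,\qquad\eta:=\frac{aA_1^\ga}{4\kappa}.
\]
Since $\kappa<\al$, the function $\lambda$ vanishes at the finite time
\[
T_0=t_1+\frac1{(\al-\kappa)\eta}.
\]
For $t_1\le t<T_0$ we have $\lambda\le s$, and so
\[
-\frac{\p_tf}{\p_xf}\le\frac{\kappa\,x\,\lambda|\lambda'|}{s^2}\le\kappa\eta\,x\,s^{\kappa-\al}=\tfrac14aA_1^\ga\,x\,s^{\kappa-\al}.
\]
By \eqref{drive}, \eqref{drag} and the choice of $A_1$, condition \eqref{super} follows from
\[
\tfrac12aA_1^\ga s^{\kappa-\al}+BA_1s^\kappa\ge C_2\qquad\text{for all }s>0 .
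\]
The first term exceeds $C_2$ for small $s$, because $\kappa<\al$. The second exceeds $C_2$ for all remaining $s$ once $B$ is large. This fixes $B_0$.

\step{Step 5: conclusion.}
Suppose that $T_*>T_0$. Applying Lemma \ref{l:comp} in the two stages, we get $m\le f$ for $x\ge0$ and $t<T_0$. Both functions vanish at $x=0$. Hence
\[
\rho(0,t)=\p_xm(0,t)\le\p_xf(0,t)=A_1\lambda(t)^\kappa\longrightarrow0\qquad\text{as }t\to T_0 .
\]
This contradicts the lower bound on $\rho$ on $[0,T_0]$. Therefore $T_*\le T_0$, and $\min\rho(t)\to0$ as $t\to T_*$ by Step 4 of Section \ref{s:class}. Finally, the continuity equation gives
\[
\min\rho(t)\ge\min\rho(T_*/2)\,\exp\Big(-\int_{T_*/2}^t\|\p_1u\|_\infty\dd s\Big),
\]
so this integral diverges as $t\to T_*$. This proves Theorem \ref{t:vac} and completes the proof of Theorem \ref{t:main}.\qed

\medskip\noindent\textbf{Remark:} The theorem also has a consequence for smooth flows. Mollifications of \eqref{dataA} or \eqref{dataB} are bounded in $\cX^\ga$, have $\rho_0\ge\frac12$, and generate global smooth solutions. The infimum of their densities over $\T^n\times[0,T_0]$ tends to zero. Otherwise the construction of Section \ref{s:weak} would give a non-vacuous weak solution on $[0,T_0]$. So the exponent in Proposition \ref{p:dens}(iii) is optimal even among smooth solutions.

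\end{document}
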